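\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organisation}
\newtheorem*{con}{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\Fr}{\operatorname{Fr}}

\title{Minimal Genus in $4$-Manifolds with Finite Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

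\begin{document}

\begin{abstract}
For every closed oriented topological $4$-manifold with finite fundamental group, we decide when a non-torsion homology class is represented by a locally flat surface of given positive genus which carries the fundamental group and has central meridian. No dual sphere is required. We deduce an exact formula for the topological minimal genus of classes which pair evenly with all spheres, valid once the self-intersection is large or the manifold is sufficiently indefinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed topological $4$-manifold with finite fundamental group $\pi$, and let $x\in H_2(X)$. The minimal genus problem asks for the least genus $g_X(x)$ of a locally flat surface representing $x$. Call a surface $F\subset X$ \emph{simple} if its meridian is central in $\pi_1(X\setminus F)$. When $\pi$ is trivial, this means that the complement has abelian fundamental group. In that case Lee and Wilczy\'nski \cite{LW90,LW93,LW97} found the genera of the simple surfaces in each nonzero class; see also Hambleton--Kreck \cite{HK}. Combined with the inequalities of Rokhlin \cite{Rok} and Hsiang--Szczarba \cite{HS}, their work computes $g_X(x)$ when the divisibility of $x$ is even or a prime power. Further genus inequalities appear in \cite{Gil,LW00}.

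Less is known when $\pi$ is nontrivial. Bohr \cite{Bohr} studied representability by spheres after stabilising $X$. Kasprowski, Powell, Ray, and Teichner \cite{KPRT}, building on Freedman--Quinn \cite{FQ}, proved an embedding theorem for surfaces which have an algebraically dual sphere. Here we extend the theorem of Lee and Wilczy\'nski to all finite fundamental groups, without stabilising and without dual spheres.

Two kinds of invariant enter. The \emph{spherical divisibility} of $x$ is the generator $d\geq0$ of the group $\{x\cdot a\mid a\in\pi_2(X)\}\subseteq\Z$. It is positive exactly when $x$ is not torsion. Next, let $\gamma_0(x)$ be the least genus of a surface mapping to $B\pi$ which represents the image of $x$ in $H_2(\pi)$, and let $\gamma_0^\sur(x)$ be the least genus of such a surface which is $\pi_1$-surjective. In Definition~\ref{def:gamma} we refine these, by keeping track of a twisted spin structure, to numbers satisfying
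\begin{equation}\label{eq:gamma}
\gamma_0(x)\leq\gamma(x)\leq\gamma_0(x)+1,\qquad \gamma_0^\sur(x)\leq\gamma^\sur(x)\leq\gamma_0^\sur(x)+1.
\end{equation}
Both left-hand inequalities are equalities if $x$ is \emph{spherically ordinary}, that is, if $a\cdot a\not\equiv x\cdot a \pmod 2$ for some $a\in\pi_2(X)$. As $H_2(\pi)$ is finite, all four numbers are bounded in terms of $\pi$ alone.

\begin{theorem}\label{thm:main}
Let $X$ be a closed, oriented $4$-manifold with finite fundamental group, let $x\in H_2(X)$ be a non-torsion class of spherical divisibility $d$, and let $g>0$. There is a $\pi_1$-surjective simple surface of genus $g$ representing $x$ if and only if $g\geq\gamma^\sur(x)$ and
\begin{equation}\label{eq:main}
b_2(X)+2g\geq\max_{0\leq j<d}\left|\sigma(X)-\frac{2j(d-j)}{d^2}\,x\cdot x\right|.
\end{equation}
\end{theorem}

The substance of the theorem is the existence statement; the necessity of \eqref{eq:main} is Rokhlin's argument in the universal cover. For trivial $\pi$ we have $\gamma^\sur(x)\leq1$, and we recover \cite[Theorem~1.1]{LW97}. In the spherically ordinary case we can also prescribe the homotopy class.

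\begin{theorem}\label{thm:homotopy}
Let $X$, $x$, and $g$ be as in Theorem~\ref{thm:main}, with $x$ spherically ordinary. A $\pi_1$-surjective map $f\colon\Sigma_g\to X$ representing $x$ is homotopic to a simple embedding if and only if \eqref{eq:main} holds.
\end{theorem}

Such a map has an algebraically dual sphere only when $d=1$, and this is the case covered by \cite{KPRT}.

Our last theorem concerns arbitrary surfaces. Write
\[
\sigma_j:=\sigma(X)-\frac{2j(d-j)}{d^2}\,x\cdot x,\qquad s(x):=\frac12\Bigl(\max_{0\leq j<d}|\sigma_j|-b_2(X)\Bigr),
\]
so that \eqref{eq:main} reads $g\geq s(x)$.

\begin{theorem}\label{thm:genus}
For each finite group $\pi$ there is a constant $b(\pi)$ with the following property. Let $X$ be a closed, oriented $4$-manifold with fundamental group $\pi$, and let $x$ be a non-torsion class of spherical divisibility $d$. Assume that
\[
\text{\rm(a)}\ \ \lceil s(x)\rceil\geq\max\{1,\gamma^\sur(x)\}\qquad\text{or}\qquad\text{\rm(b)}\ \ \min\{b^+(X),b^-(X)\}\geq b(\pi).
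\]
Then the least genus of a simple surface representing $x$ is $\max\{\gamma(x),\lceil s(x)\rceil\}$. Moreover
\[
g_X(x)=\max\{\gamma(x),\lceil s(x)\rceil\}
\]
if $d$ is even, if $d=1$, or if $d$ is a prime power and $d^2$ divides $x\cdot x$. For any other prime power $d$ the two sides differ by at most one. Under {\rm(b)}, every torsion class $y$ satisfies $g_X(y)=\gamma(y)$.
\end{theorem}

If $d>1$ then $s(x)\geq\frac29|x\cdot x|-b_2(X)$, so (a) holds as soon as $|x\cdot x|$ is large. The condition $d^2\mid x\cdot x$ is automatic when $d$ is prime to $|H_2(\pi)|$, because $x$ is then divisible by $d$ modulo torsion. When $d>1$ is odd and not a prime power, our formula is only an upper bound for $g_X(x)$, as in \cite{LW97}.

The proof follows the plan of Lee and Wilczy\'nski. We embed the surface in $X_k:=X\#^k(S^2\times S^2)$, split $k$ hyperbolic planes off an equivariant intersection form, and remove them by surgery. Their splitting theorem concerns cyclic groups. We replace it by one for an arbitrary finite group with a chosen central element, which we prove one prime at a time and then globalise by strong approximation. The planes it produces lie exactly over the given $S^2\times S^2$ summands of $\pi_2(X_k)$. The surgered manifold is therefore $s$-cobordant to $X$, and no classification of $4$-manifolds with fundamental group $\pi$ is needed.

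\subsection{Applications}
For even $d$, the maximum in \eqref{eq:main} is attained at $j=0$ or $j=d/2$. Theorem~\ref{thm:genus} then takes the following form.

\begin{corollary}\label{cor:even}
If $x$ pairs evenly with every class in $\pi_2(X)$, then
\[
g_X(x)=\max\left\{\left\lceil\frac{x\cdot x}{4}\right\rceil-b^+(X),\ \left\lceil-\frac{x\cdot x}{4}\right\rceil-b^-(X)\right\}
\]
whenever the right-hand side exceeds $\gamma_0^\sur(x)$. For cyclic $\pi$ it suffices that it is at least $2$.
\end{corollary}

\begin{example}
Let $X$ be an Enriques surface, so that $\pi=\Z/2$, $b^+=1$, and $b^-=9$. Suppose that $x=2y$ modulo torsion. Then $g_X(x)=y\cdot y-1$ if $y\cdot y\geq4$, and $g_X(x)=-y\cdot y-9$ if $y\cdot y\leq-12$. In the first range, the adjunction inequality in the covering $K3$ surface \cite{KM} shows that smooth representatives have genus at least $2\,y\cdot y+1$.
\end{example}

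\begin{example}
In a simply-connected $4$-manifold, every primitive class has topological genus at most one \cite{LW97}. With finite fundamental group, primitive classes in a single manifold can have unbounded genus.

Let $\pi=\Z/2\times\Z/2$, and let $X'$ be the boundary of an oriented $5$-dimensional thickening of a presentation complex of $\pi$. Torsion classes in $H_2(X')$ are dual to classes pulled back from $B\pi$, and $[X']$ maps to zero in $H_4(\pi)$. So the surjection $H_2(X')\to H_2(\pi)=\Z/2$ kills torsion, and it is given by intersection modulo $2$ with some class $x'$. In $X=X'\#(S^2\times S^2)$, with standard spheres $a$ and $b$, the class $x_m=x'+2a+2mb$ is primitive and has spherical divisibility $2$. For large $m$ we obtain
\[
g_X(x_m)=2m+\lceil x'\cdot x'/4\rceil-b^+(X).
\]
\end{example}

\begin{org}
Section~\ref{sec:prelim} fixes notation and defines $\gamma$ and $\gamma^\sur$. Section~\ref{sec:suff} reduces Theorems~\ref{thm:main} and~\ref{thm:homotopy} to a splitting theorem, three algebraic conditions, and a stable embedding result. The splitting theorem is proved in Section~\ref{sec:split}, the conditions are checked in Sections~\ref{sec:even}--\ref{sec:sign}, and the stable embeddings are built in Section~\ref{sec:stable}. Section~\ref{sec:genus} proves Theorem~\ref{thm:genus}.
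\end{org}

\begin{con}
Manifolds are topological and oriented, and submanifolds are locally flat. Surfaces are closed and, apart from preimages in covers, connected. We use normal bundles and transversality as in \cite[Chapter~9]{FQ}. We write $\wh\Z_p$ for the $p$-adic integers.
\end{con}

\section{Preliminaries}\label{sec:prelim}

\subsection{The exterior}\label{sub:ext}
Let $F\subset X$ be a surface of genus $g$ representing a non-torsion class $x$, and let $W:=X\setminus\nu F$. Then $\chi(W)=b_2(X)+2g$. Let $\wt W$ and $\wt F=F_1\sqcup\dots\sqcup F_r$ be the preimages of $W$ and $F$ in the universal cover $\wt X$. We identify $H_2(\wt X)$ with $\pi_2(X)$. There is an exact sequence
\begin{equation}\label{eq:pair}
H_2(\wt W)\longrightarrow H_2(\wt X)\xrightarrow{\ a\mapsto(a\cdot F_i)_i\ }\Z^r\longrightarrow H_1(\wt W)\longrightarrow0,
\end{equation}
in which the basis of $\Z^r$ maps to the meridians. Since $\sum_i a\cdot F_i=a\cdot x$, setting all meridians equal gives an epimorphism $H_1(\wt W)\to\Z/d$ which sends each of them to $1$.

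Suppose that $F$ is simple. Put $G:=\pi_1(W)$ and let $t\in G$ be the meridian. Then $\pi_1(\wt W)=\langle t\rangle$, and the meridian of each $F_i$ equals $t$. By \eqref{eq:pair}, $t$ has order $d$. Thus $G$ is a finite central extension of $\pi$ by $\Z/d$. We write $\wh W$ for the universal cover of $W$. The group $\pi_2(W)=H_2(\wh W)\cong H^2(\wh W,\partial\wh W)$ is torsion-free, because $H_1(\wh W,\partial\wh W)\cong\wt H_0(\partial\wh W)$ is free.

\subsection{Hermitian forms}
Hermitian forms $\lambda$ over a ring with involution are linear in the first variable. Group rings carry the involution $\ol h=h^{-1}$, and $Q^*$ denotes the conjugate transpose of a matrix $Q$. A \emph{$k$-frame} is a $2k$-tuple $(e_1,\dots,e_k,f_1,\dots,f_k)$ whose Gram matrix is
\[
H:=\begin{pmatrix}0&I_k\\ I_k&0\end{pmatrix}.
\]
For instance, the $S^2\times S^2$ summands give the \emph{standard frame} $(a_1,\dots,a_k,b_1,\dots,b_k)$ for the equivariant intersection form on $\pi_2(X_k)$.

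Let $G$ be a finite group with a central element $t$ of order $d$, and put $\Lambda:=\Z[G]$. Let $\eps\in\Q[G]$ be the average of the elements of $\langle t\rangle$. For a prime $p$, let $\eps_p\in\wh\Z_p[G]$ be the average of those elements of $\langle t\rangle$ whose order is prime to $p$. These are self-conjugate central idempotents. They satisfy $\eps\eps_p=\eps$, and $\eps_p=\eps$ if $p\nmid d$. Put
\[
R_p:=(1-\eps_p)\wh\Z_p[G].
\]
In every residue field of the commutative ring $(1-\eps_p)\wh\Z_p[\langle t\rangle]$, the element $t$ becomes a root of unity different from $1$. Hence $1-t$ is a unit of $R_p$.

\subsection{Marked surfaces}
In this subsection $x$ may be torsion. Let $L\to X$ be the oriented plane bundle whose Euler class is dual to $x$, and let $E\to X$ be the principal $\mathrm{STOP}$-bundle of the stable bundle $TX\oplus L$. Put $\wh\pi:=\pi_1(E)$. Let $z\in\wh\pi$ be the \emph{fibre class}, that is, the image of the generator of $\pi_1(\mathrm{STOP})=\Z/2$. Then $z$ is central and $\wh\pi/\langle z\rangle=\pi$. We have $z=1$ exactly when $w_2(TX\oplus L)$ is nonzero on $\pi_2(X)$, which is when $x$ is spherically ordinary.

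Let $V$ be a connected manifold of dimension $2$ or $3$, with stable oriented frame bundle $\Fr(V)$. A \emph{marking} of $V$ is a conjugacy class of homomorphisms $\pi_1(\Fr(V))\to\wh\pi$ which send the fibre class to $z$. It has an underlying homomorphism $\pi_1(V)\to\pi$. Two marked surfaces are \emph{bordant} if there is a connected marked cobordism between them.

A surface $F\subset X$ representing $x$ has a canonical marking. Indeed, $F$ is the zero set of a transverse section $\xi$ of $L$, which identifies $L|_F$ with the normal bundle $\nu$. Two such sections differ by a map $X\setminus F\to\C^\times$ of degree zero on the meridian. This map is null-homotopic because $\pi$ is finite, so the identification is unique up to homotopy. The bundle $\nu\oplus\nu$ has a canonical spin structure, given along a loop by $(\nu_1,\nu_2,\nu_1,\nu_2)$ for any oriented framing $(\nu_1,\nu_2)$ of $\nu$. So the isomorphism $(TX\oplus L)|_F\cong TF\oplus\nu\oplus\nu$ gives a map $\Fr(F)\to E$, and hence a marking.

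The same construction marks cobordisms embedded in $X\times I$. By transversality, any two surfaces representing $x$ are joined by such a cobordism, and it can be made connected by abstract connected sums. Thus the marked bordism class of $F$ depends only on $x$. We denote it by $\beta(x)$.

\begin{definition}\label{def:gamma}
Let $\gamma(x)$ be the least genus of a marked surface in $\beta(x)$. Let $\gamma^\sur(x)$ be the least genus of one whose underlying homomorphism to $\pi$ is onto.
\end{definition}

By construction, every surface representing $x$ has genus at least $\gamma(x)$, and at least $\gamma^\sur(x)$ if it is $\pi_1$-surjective. Adding trivial handles shows that all larger genera also occur in $\beta(x)$.

\begin{lemma}
The inequalities \eqref{eq:gamma} hold, with equality on the left if $x$ is spherically ordinary.
\end{lemma}

\begin{proof}
A marked bordism gives an oriented bordism over $B\pi$, and $\Omega_2(B\pi)=H_2(\pi)$. This proves the left-hand inequalities. If $z=1$, then a marking is just a homomorphism to $\pi$, so they are equalities.

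Suppose that $z\neq1$. Let $F\subset X$ represent $x$, and let $V$ be a connected bordism over $B\pi$ from $F$ to a surface $\Sigma$. Once $V$ is parallelised, a marking over the given map is a lift to $B\wh\pi$. The obstruction to extending the lift given on $F$ lies in $H^2(V,F;\Z/2)\cong H_1(V,\Sigma;\Z/2)$. It is dual to an embedded arc with both ends on $\Sigma$, and so it vanishes on the exterior of that arc. This exterior is a marked bordism from $F$ to a surface whose genus is one more than that of $\Sigma$, and whose image in $\pi$ contains that of $\Sigma$.
\end{proof}

\section{Sufficient Conditions for Destabilising}\label{sec:suff}

We state three results and deduce Theorems~\ref{thm:main} and~\ref{thm:homotopy} from them. The first is the splitting theorem.

\begin{theorem}\label{thm:split}
Let $G$ be a finite group with a central element $t$. Let $\lambda$ be a hermitian form on a finitely generated, $\Z$-torsion-free $\Lambda$-module $M$, and let $u\in M^{2k}$ with $k\geq1$. Assume the following.
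\begin{enumerate}
\item The Gram matrix of $u$ is $H+Q+Q^*$ for a matrix $Q$ with entries in $(1-t)\Lambda$.
\item There is an $N\geq2k+3$ such that, for every prime $p$, the $R_p$-module $R_p\otimes_\Lambda M$ is free of rank $N$ and its induced form is nonsingular.
\item The module $(1-\eps)(\R\otimes M)$ contains a $k$-frame over $(1-\eps)\R[G]$.
\end{enumerate}
Then $M$ contains a $k$-frame $v$ such that $\eps v=\eps u$ in $(\Q\otimes M)^{2k}$.
\end{theorem}

Call a surface $F\subset X_k$ \emph{orthogonal} if each component of its preimage in $\wt X_k$ has intersection number zero with every lift of every sphere of the standard frame.

\begin{proposition}\label{prop:conditions}
Let $x$ be a non-torsion class, and let $F\subset X_k$ be an orthogonal simple surface of genus $g$ representing $x\oplus0$. Let $W$ be its exterior, and give $M=\pi_2(W)$ its equivariant intersection form.
\begin{enumerate}
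\item Some $u\in M^{2k}$ maps to the standard frame of $\pi_2(X_k)$ and satisfies condition {\rm(1)} of Theorem~\ref{thm:split}.
\item For every prime $p$, the module $R_p\otimes_\Lambda M$ is free of rank $b_2(X)+2g+2k$ and its form is nonsingular.
\item If \eqref{eq:main} holds, then so does condition {\rm(3)} of Theorem~\ref{thm:split}.
\end{enumerate}
\end{proposition}

Let $\kappa\colon X_k\to X$ be the map which collapses the $S^2\times S^2$ summands.

\begin{proposition}\label{prop:stable}
Let $x\in H_2(X)$ be any class.
\begin{enumerate}
\item Every marked surface $\Sigma$ in $\beta(x)$ has a simple embedding in some $X_k$ which represents $x\oplus0$ and induces the underlying homomorphism $\pi_1(\Sigma)\to\pi$.
\item If $x$ is spherically ordinary and $f\colon\Sigma\to X$ is a $\pi_1$-surjective map representing $x$, then $\Sigma$ has a simple embedding in some $X_k$ which represents $x\oplus0$ and whose composite with $\kappa$ is homotopic to $f$.
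\end{enumerate}
\end{proposition}

Theorem~\ref{thm:split} and Proposition~\ref{prop:conditions} allow us to remove the stabilisations. As in the simply-connected arguments of \cite{LW97,COP,Pen}, this is done by surgery on spheres in the exterior.

\begin{proposition}\label{prop:destab}
Let $F\subset X_k$ be as in Proposition~\ref{prop:conditions}. If \eqref{eq:main} holds and $b_2(X)+2g\geq3$, then $\kappa|_F$ is homotopic to a simple embedding in $X$.
\end{proposition}

\begin{proof}
We may assume that $k\geq1$. We obtain a frame $v=(e_1,\dots,e_k,f_1,\dots,f_k)$ in $\pi_2(W)$ with $\eps v=\eps u$. The group $\pi_2(X_k)$ is torsion-free and $t$ acts trivially on it. So $v$, like $u$, maps to the standard frame.

We use the sphere embedding theorem \cite{FQ}, \cite[Theorem~B]{PRT} in the following form. Given a frame in $\pi_2$ of an oriented $4$-manifold with finite fundamental group, the classes $f_i$ are represented by disjoint embedded spheres $B_i$ which have trivial normal bundles and geometrically dual spheres. Let $W'$ be the result of surgery on the spheres $B_i\subset W$. Because of the duals, $\pi_1(W')=G$. Hence $X':=W'\cup\nu F$ has fundamental group $\pi$, and $F$ is simple in $X'$.

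Attach $k$ trivial $2$-handles to $X\times I$, so that the upper boundary is $X_k$ and the belt spheres are the $a_i$. Then attach $3$-handles along the $B_i$. This gives a cobordism $Z$ from $X$ to $X'$, and both inclusions are isomorphisms on $\pi_1$. Since $B_i$ represents $b_i\in\pi_2(X_k)$, the boundary map of the relative handle complex over $\Z[\pi]$ is the identity matrix. So $Z$ is an $s$-cobordism, and it is a product by \cite[Theorem~7.1A]{FQ}.

The resulting retraction $Z\to X$ restricts to a homeomorphism $X'\to X$, which embeds $F$ simply. On the complement of a point in $X_k$, this retraction is homotopic to $\kappa$. Indeed, that complement is homotopy equivalent to a wedge of punctured $X$ and the spheres $a_i,b_i$, and these spheres are null-homotopic in $Z$. Thus the embedding is homotopic to $\kappa|_F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:homotopy}]
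We have seen that $g\geq\gamma^\sur(x)$ is necessary, and \eqref{eq:main} is necessary by Lemma~\ref{lem:rokhlin} below.

Conversely, Proposition~\ref{prop:stable} supplies a $\pi_1$-surjective simple surface $F\subset X_k$ of genus $g$ representing $x\oplus0$. In the case of Theorem~\ref{thm:homotopy} we may assume that $\kappa|_F\simeq f$. The preimage of $F$ in $\wt X_k$ is connected. Its intersection number with a lift of a standard sphere is therefore the corresponding intersection number in $X_k$, which is zero. So $F$ is orthogonal. Since $x$ is not torsion, $b_2(X)\geq1$, and hence $b_2(X)+2g\geq3$. Now apply Proposition~\ref{prop:destab}.
\end{proof}

\section{The Splitting Theorem}\label{sec:split}

We prove Theorem~\ref{thm:split} by first solving the problem over each $\wh\Z_p$. The next lemma is a form of Wall's lifting principle for quadratic forms \cite{Wall73}.

\begin{lemma}\label{lem:hensel}
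Let $R$ be a $\wh\Z_p$-algebra with involution which is finitely generated as a $\wh\Z_p$-module. Let $J=\ol J$ be an ideal contained in its Jacobson radical. If a tuple $u$ has Gram matrix $\Gamma=H+Q+Q^*$ with $Q$ over $J$, then $(1+C)u$ is a frame for some matrix $C$ over $J$.
\end{lemma}

\begin{proof}
Write $H=S+S^*$ with $S$ upper triangular. The matrix $\Gamma$ is invertible. The Gram matrix of $(1+C)u$ is $H+T+T^*$, where
\[
T=Q+C\Gamma+C(S+Q)C^*.
\]
So it suffices to find a fixed point of $C\mapsto-(Q+C(S+Q)C^*)\Gamma^{-1}$ among matrices over $J$. This map sends matrices which are congruent modulo $J^n$ to matrices which are congruent modulo $J^{n+1}$. Some power of $J$ lies in $pR$, so the iterates of $0$ converge to a fixed point.
\end{proof}

\begin{lemma}\label{lem:local}
Under conditions {\rm(1)} and {\rm(2)}, each $M_p:=\wh\Z_p\otimes M$ contains a $k$-frame $v_p$ with $\eps v_p=\eps u$.
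\end{lemma}

\begin{proof}
We treat the orthogonal summands $\eps_pM_p$ and $(1-\eps_p)M_p$ separately. In $\eps_p\wh\Z_p[G]$, the central element $t$ has $p$-power order. So $1-t$ is nilpotent modulo $p$ and generates an ideal $J$ in the radical. By (1) and Lemma~\ref{lem:hensel}, there is a frame $v'=(1+C)\eps_pu$ in $\eps_pM_p$. Since $\eps J=0$, we have $\eps v'=\eps u$.

In $R_p$, the central element $\alpha=(1-t)^{-1}$ satisfies $\alpha+\ol\alpha=1$. Every hermitian matrix $P$ thus equals $\alpha P+(\alpha P)^*$. By Lemma~\ref{lem:hensel}, it is enough to find a frame in $(1-\eps_p)M_p$ modulo the radical of $R_p$.

The quotient of $R_p$ by its radical is a product of rings with involution of two kinds. The first kind is a product of two matrix rings exchanged by the involution. There a nonsingular form is determined by its underlying module, so a free form of rank $N\geq2k$ contains a $k$-frame. The second kind is $M_n(\F_q)$. By hermitian Morita theory \cite[I.9]{Knus}, our form then corresponds to a nonsingular unitary, symmetric, or skew-symmetric form on $\F_q^{nN}$. In the last two cases the involution fixes the centre, so $2\alpha=1$ and $q$ is odd. In each case the Witt index is at least $(nN-2)/2\geq nk$, and $nk$ orthogonal hyperbolic planes correspond to a $k$-frame.

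We obtain a frame $v''$ in $(1-\eps_p)M_p$, and we take $v_p=v'+v''$.
\end{proof}

To pass from local to global frames, we use the following known result.

\begin{theorem}\label{thm:approx}
Let $\mathbf G$ be a simply connected semisimple algebraic group over $\Q$, none of whose $\Q$-simple factors has compact group of real points. Let $\mathcal F$ be a homogeneous space of $\mathbf G$ whose geometric stabilisers are connected, semisimple, and simply connected. If $\mathcal F$ has points over $\R$ and over every $\Q_p$, then $\mathcal F(\Q)$ is nonempty and dense in the space $\mathcal F(\mathbb A_f)$ of finite adelic points.
\end{theorem}

A rational point exists by the Hasse principle in \cite[Section~7]{Bor}. The theorems of Kneser and Lang on the vanishing of Galois cohomology, applied to its stabiliser, show that $\mathbf G(\mathbb A_f)$ is transitive on $\mathcal F(\mathbb A_f)$. Density then follows from strong approximation for $\mathbf G$ \cite[Theorem~7.12]{PR}. See also \cite[Theorem~3.7]{CTX}.

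\begin{proof}[Proof of Theorem~\ref{thm:split}]
If $t=1$, take $v=u$. Otherwise put $A=(1-\eps)\Q[G]$ and $V=(1-\eps)(\Q\otimes M)$. Condition (2) at a prime not dividing the order $d$ of $t$ shows that $V$ is a nonsingular free form of rank $N$ over $A$. Let $\mathbf U$ be its isometry group, and let $\mathcal F$ be the affine variety of $k$-frames in $V$. We regard both as defined over $\Q$. Put $\ell=N-2k\geq3$.

Over $\ol\Q$, the algebra $A$ becomes a product of matrix rings $M_n(\ol\Q)$, which the involution preserves or exchanges in pairs. By Morita theory and Witt's theorem, $\mathcal F$ becomes a product of homogeneous spaces of the form
\[
\mathrm{GL}_{nN}/\mathrm{GL}_{n\ell},\qquad \mathrm O_{nN}/\mathrm O_{n\ell},\qquad \mathrm{Sp}_{nN}/\mathrm{Sp}_{n\ell},
\]
and $\mathbf U$ becomes the product of the numerators. Let $\mathbf G$ be the simply connected cover of the derived group of the identity component of $\mathbf U$. It acts transitively on $\mathcal F$. Its geometric stabilisers are products of groups $\mathrm{SL}_{n\ell}$, $\mathrm{Spin}_{n\ell}$, and $\mathrm{Sp}_{n\ell}$, and these are semisimple and simply connected because $\ell\geq3$.

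Since $N\geq5$, each of $\mathrm{SL}_{nN}$, $\mathrm{Spin}_{nN}$, and $\mathrm{Sp}_{nN}$ is almost simple. The involution of $\Q[G]$ is positive, so it preserves each simple factor of $A$. It follows that the $\Q$-simple factors of $\mathbf G$ correspond to the simple factors of $A$. By (3), the set $\mathcal F(\R)$ is nonempty. Scaling a real frame by $e_i\mapsto ce_i$ and $f_i\mapsto c^{-1}f_i$, for $c>0$, shows that each factor has noncompact group of real points.

For each prime $p$, consider the open set
\[
\Omega_p:=\{w\in\mathcal F(\Q_p)\mid\eps u+w\in M_p^{2k}\}.
\]
By Lemma~\ref{lem:local} it contains $(1-\eps)v_p$. For $p\nmid d$ it is the set of all frames in the lattice $\wh\Z_p\otimes(M\cap V)$. Hence $\prod_p\Omega_p$ is a nonempty open subset of $\mathcal F(\mathbb A_f)$, and by Theorem~\ref{thm:approx} it contains a rational frame $w$. The tuple $v=\eps u+w$ lies in $M_p^{2k}$ for every $p$, so it lies in $M^{2k}$. Its Gram matrix is $\eps H+(1-\eps)H=H$, and $\eps v=\eps u$.
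\end{proof}

\section{The Evenness Condition}\label{sec:even}

We now begin the proof of Proposition~\ref{prop:conditions}, using the notation of Subsection~\ref{sub:ext} for $F\subset X_k$.

\begin{proof}[Proof of Proposition~\ref{prop:conditions}(1)]
As $F$ is orthogonal, \eqref{eq:pair} shows that the standard frame lifts to $H_2(\wt W)$. The Hurewicz map $\pi_2(W)\to H_2(\wt W)$ is onto, because $H_2(\Z/d)=0$. So the standard frame lifts to some $u\in\pi_2(W)^{2k}$. The Gram matrix of $u$ maps to $H$ under $\Lambda\to\Z[\pi]$, and the kernel of this map is $(1-t)\Lambda$. This determines the off-diagonal entries of an upper triangular matrix $Q$.

For the diagonal entries, represent $u_i$ by a generic immersion with self-intersection number $\mu$ and normal Euler number $e$. Then $\lambda(u_i,u_i)=\mu+\ol\mu+e$. Applying the augmentation shows that $e$ is even. So $\lambda(u_i,u_i)=q+\ol q$ for some $q\in\Lambda$. The image $q_0\in\Z[\pi]$ of $q$ satisfies $q_0+\ol{q_0}=0$. Comparing coefficients gives $q_0=y_0-\ol{y_0}$ for some $y_0\in\Z[\pi]$. If $y\in\Lambda$ lifts $y_0$, then $Q_{ii}:=q-y+\ol y$ lies in $(1-t)\Lambda$ and satisfies $Q_{ii}+\ol{Q_{ii}}=\lambda(u_i,u_i)$.
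\end{proof}

\section{The $p$-adic Condition}\label{sec:padic}

\begin{proof}[Proof of Proposition~\ref{prop:conditions}(2)]
The ring $R_p$ is flat over $\Lambda$, and $1-t$ is a unit in it. So $R_p\otimes_\Lambda-$ kills every module on which $t$ acts trivially. The boundary $\partial\wh W$ is a union of circle bundles, and $t$ rotates their fibres. Hence $t$ acts trivially on $H_*(\partial\wh W)$. It also acts trivially on $H_0(\wh W)$ and on $H_3(\wh W)\cong\wt H^0(\partial\wh W)$.

The adjoint of $\lambda$ is identified with the map $H_2(\wh W)\to H_2(\wh W,\partial\wh W)$. Its kernel and cokernel are subquotients of $H_*(\partial\wh W)$. So $\lambda$ becomes nonsingular over $R_p$.

Take a finite complex homotopy equivalent to $W$, and let $C_*$ be its cellular chain complex with coefficients in $R_p$. The only homology of $C_*$ is $R_p\otimes_\Lambda M$ in degree $2$, and this is free over $\wh\Z_p$. A short exact sequence of $\wh\Z_p[G]$-lattices splits if its last term is projective. It also splits if its first term is projective, as one sees by taking $\wh\Z_p$-duals. Working from both ends of $C_*$ towards degree $2$, we obtain
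\[
(R_p\otimes_\Lambda M)\oplus C_{\mathrm{odd}}\cong C_{\mathrm{even}}.
\]
By the Krull--Schmidt theorem, $R_p\otimes_\Lambda M$ is free of rank $\chi(W)=b_2(X)+2k+2g$.
\end{proof}

\section{The Signature Condition}\label{sec:sign}

We first recall Rokhlin's computation for an arbitrary surface $F\subset X$ of genus $g$ representing a non-torsion class $x$. For $0<j<d$, put $\omega=e^{2\pi ij/d}$. Let $\C_\omega$ be the local system on $\wt W$ with monodromy $\omega$ around every meridian, and let $\eta_j:=\dim H_1(\wt W;\C_\omega)$. Let $Y\to\wt X$ be the $d$-fold cyclic cover branched along $\wt F$.

\begin{lemma}\label{lem:rokhlin}
The $\omega$-eigenspace of $H_2(Y;\C)$ has signature $|\pi|\,\sigma_j$, and
\begin{equation}\label{eq:nullity}
|\sigma_j|\leq b_2(X)+2g+\frac{2\eta_j}{|\pi|}.
\end{equation}
If $F$ is simple, then \eqref{eq:main} holds, and the action of $G$ on $Y$ has $\operatorname{Sign}(h,Y)=0$ for every $h\notin\langle t\rangle$.
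\end{lemma}

\begin{proof}
The two statements about signatures of $Y$ are unaffected by connected sum of $W$ with a closed simply-connected manifold, since this adds a multiple of the regular representation to the equivariant signature. After adding the $E_8$-manifold if necessary, and copies of $S^2\times S^2$, the manifold $W$ is smoothable \cite[Section~8.6]{FQ}. So for these two statements we may take $(X,F)$ to be smooth.

The first is then Rokhlin's formula \cite{Rok}, \cite[Lemma~2.1]{CG}, by which the eigenspace has signature $\sigma(\wt X)-2j(d-j)\,\wt F\cdot\wt F/d^2=|\pi|\,\sigma_j$. If $F$ is simple, the action of $G$ on $\wh W$ extends to $Y$ and covers the free action of $\pi$ on $\wt X$. An element $h\notin\langle t\rangle$ thus has no fixed points, and $\operatorname{Sign}(h,Y)=0$ by the $G$-signature theorem \cite{AS}.

The boundary of $\wt W$ is acyclic with coefficients in $\C_\omega$. So the eigenspace has the same dimension as $H_2(\wt W;\C_\omega)$, and by duality the other twisted Betti numbers of $\wt W$ are $0,\eta_j,\eta_j,0$. This dimension is therefore $|\pi|\chi(W)+2\eta_j$, which proves \eqref{eq:nullity}. If $F$ is simple, then $\pi_1(\wt W)$ is finite and $\eta_j=0$. Since also $|\sigma_0|\leq b_2(X)$, we obtain \eqref{eq:main}.
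\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conditions}(3)]
We apply Lemma~\ref{lem:rokhlin} to $F\subset X_k$, which has the same numbers $\sigma_j$. By Mayer--Vietoris, $(1-\eps)(\R\otimes M)=(1-\eps)H_2(Y;\R)$. Split this space orthogonally into $G$-invariant positive and negative definite parts $V^+\oplus V^-$.

Let $\rho$ be an irreducible complex representation of $G$ on which $t$ acts by $\omega=e^{2\pi ij/d}\neq1$. Let $m^\pm$ be its multiplicity in $\C\otimes V^\pm$. Part (2) of the proposition gives
\[
m^++m^-=(b_2(X)+2g+2k)\dim\rho.
\]
By Lemma~\ref{lem:rokhlin},
\[
m^+-m^-=\frac{\dim\rho}{|G|}\sum_{n=0}^{d-1}\omega^{-n}\operatorname{Sign}(t^n,Y)=\sigma_j\dim\rho.
\]
So \eqref{eq:main} implies that $m^\pm\geq k\dim\rho$. Hence each of $V^\pm$ contains a free $(1-\eps)\R[G]$-module of rank $k$.

Any two invariant positive definite forms on a real representation are equivariantly isometric. These free modules therefore have bases $v_1^\pm,\dots,v_k^\pm$ with Gram matrices $\pm I_k$. The elements $e_i=v_i^++v_i^-$ and $f_i=\frac12(v_i^+-v_i^-)$ form a frame.
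\end{proof}

\section{Stable Embeddings}\label{sec:stable}

We prove Proposition~\ref{prop:stable} by realising the handles of a marked bordism ambiently. The method of compressing a surface after stabilisation is due to Freedman and Kirby \cite{FK}; see \cite{Bohr} for a related use of bordism. All constructions take place in a smoothing of the complement of a point of $X$ \cite[Section~8.2]{FQ}.

Call a surface with exterior $W$ \emph{taut} if $\pi_1(\partial W)\to\pi_1(W)$ is onto. Suppose that we add a tube along a loop $\alpha$ in $W$ based on $\partial W$. The group of the new exterior is a quotient of $\pi_1(W)$ \cite{Boyle}, and the image of the new boundary contains both $\alpha$ and the image of the old boundary. So adding tubes preserves tautness, and adding tubes along generators of $\pi_1(W)$ achieves it. Fix a taut surface $F\subset X$ representing $x$.

\begin{proof}[Proof of Proposition~\ref{prop:stable}(1)]
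Let $V$ be a connected marked bordism from $F$ to $\Sigma$. Build it from $F\times I$ using only $1$- and $2$-handles, and let $V_1$ be the union of $F\times I$ and the $1$-handles.

\emph{Step 1: the $1$-handles.} Each $1$-handle determines an element of $\pi$. Add a tube to $F$ along a loop representing that element, and call the resulting taut surface $F^+$. The trace of these additions is a copy of $V_1$ in $X\times I$. Its canonical marking agrees with the given one on $F$, and agrees with it up to multiplication by $z$ on a framed loop running over each handle. A full twist of a handle about its core multiplies that framed loop by the fibre class. After reparametrising by such twists, the two markings agree.

\emph{Step 2: the $2$-handles.} Let $W$ be the exterior of $F^+$, and put $\wh G=\pi_1(E|_W)$. The section $\xi$ trivialises $L$ over $W$, so $E|_W$ is the stable frame bundle of $W$. The space $E|_{\partial W}$ is a principal circle bundle over $E|_{F^+}$, so the class $\wh t$ of its circle fibre is central in $\pi_1(E|_{\partial W})$. By tautness, $\wh t$ is central in $\wh G$. By van Kampen's theorem, $\wh G/\langle\wh t\rangle=\wh\pi$.

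Let $c\subset F^+$ be the attaching circle of a $2$-handle. Frame $TF^+$ along $c$ by $(\tau_1,\tau_2)$, with $\tau_1$ tangent to $c$. Because $c$ bounds the core of the handle, this framed loop is the fibre class in $\pi_1(\Fr(V))$. Its image in $\wh\pi$ is therefore $z$.

A framing $(\nu_1,\nu_2)$ of the normal bundle of $F^+$ along $c$ lifts this loop to $E|_{\partial W}$. Viewed in the frame bundle of $W$, the lift is the push-off $c'$ of $c$ in the direction $\nu_1$, with the frame $(\tau_1,\tau_2,\nu_1,\nu_2)$. Adding a twist to $(\nu_1,\nu_2)$ multiplies the lift by $\wh t^{\pm1}$. We can thus choose the framing so that the lift is the fibre class in $\wh G$.

With this choice, $c'$ with its normal framing $(\tau_2,\nu_1,\nu_2)$ is homotopic in $W$, as a framed loop, to a small round circle with its standard framing. Generic homotopies of circles in a $4$-manifold are isotopies. So surgery on all the circles $c'$, pushed into the interior, turns $W$ into $W\#^k(S^2\times S^2)$. We now have $F^+\subset X_k$, representing $x\oplus0$.

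In $X_k$, each $c$ bounds a disc made of the annulus from $c$ to $c'$ and a disc created by the surgery. These discs are disjoint and meet $F^+$ only in their boundaries. The field $\tau_2$ extends over each of them as a nonvanishing normal field. Compressing $F^+$ along the discs gives an embedding of $\Sigma$ in $X_k$ representing $x\oplus0$.

The traces of the two steps, followed by $\kappa$, define a map $\Phi'\colon V\to X$. It induces the homomorphism underlying the marking, because it does so on $V_1$ and $\pi_1(V_1)\to\pi_1(V)$ is onto. In particular, the embedding of $\Sigma$ induces the required homomorphism.

\emph{Step 3: making the meridian central.} Let $t$ be a meridian of $\Sigma\subset X_k$, and let $h$ run through a finite generating set of $\pi_1(X_k\setminus\Sigma)$. The commutator $[t,h]$ is represented by the boundary of an embedded disc $D$, made of two oppositely oriented meridional discs joined by a band. Surger $\partial D$ using the framing given by $D$. This adds an $S^2\times S^2$ summand inside a $4$-ball around $D$. One of its standard spheres misses $\Sigma$, and the other has intersection number $D\cdot\Sigma=0$ with it.

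Since the change takes place in a ball, the homotopy class of $\kappa|_\Sigma$ is unaffected, and $\Sigma$ still represents $x\oplus0$. The surgery kills $[t,h]$ in the group of the complement. After doing this for each $h$, the surface is simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}(2)]
As $\Omega_2(X)=H_2(X)$, there is a connected bordism $\Phi\colon V\to X$ from $F$ to $f$. Since $z=1$, it is a marked bordism, and we apply the construction above to it. The maps $\Phi$ and $\Phi'$ agree on $F$ and on $\pi_1(V)$. They therefore have a primary difference in $H^2(V,F;\pi_2(X))$, with local coefficients. If its restriction to $H^2(\Sigma;\pi_2(X))$ vanishes, then $f\simeq\Phi'|_\Sigma\simeq\kappa|_\Sigma$.

This restriction map is Poincar\'e dual to the boundary map $H_1(V,\Sigma;\pi_2(X))\to H_0(\Sigma;\pi_2(X))$. Because $f$ is $\pi_1$-surjective, the map $H_0(\Sigma;\pi_2(X))\to H_0(V;\pi_2(X))$ is an isomorphism. So the boundary map is zero.
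\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:homotopy}.

\section{Minimal Genus}\label{sec:genus}

For Theorem~\ref{thm:genus} we need to construct surfaces which are not $\pi_1$-surjective, and to bound the genus of surfaces which are not simple. We begin with the construction.

\begin{proposition}\label{prop:summands}
Suppose that $X=X'\#^n(S^2\times S^2)$ with $n\geq\max\{|\pi|,2\}$, and let $g\geq0$. A non-torsion class $x$ is represented by a simple surface of genus $g$ if and only if $g\geq\gamma(x)$ and \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
We know that the conditions are necessary. If they hold, Proposition~\ref{prop:stable} gives a simple surface $F\subset X_k$ of genus $g$ representing $x\oplus0$. As $b_2(X)\geq4$, Proposition~\ref{prop:destab} applies once we have made $F$ orthogonal.

Let $P=P_1\oplus\dots\oplus P_{n+k}$ be the sum of the hyperbolic planes of all the $S^2\times S^2$ summands, so that
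\[
H_2(\wt X_k)=H_2(\wt X')\oplus\bigoplus_{h\in\pi}hP.
\]
By Wall \cite{Wall62}, any vector in a sum of integral hyperbolic planes can be moved into the first plane by an isometry. After choosing a new hyperbolic decomposition of $P_1\oplus\dots\oplus P_n$, we may therefore assume that the component $y\in P$ of $x\oplus0$ lies in $P_1$.

Let $y_h\in P$, for $h\in\pi$, be the coordinates of one component $F_1$ of $\wt F$. Their sum is a multiple of $y$. So their projections to $P_1^\perp$ sum to zero, and lie in the span of at most $n-1$ vectors. Applying Wall's result to these vectors in turn, we find an isometry of $P$ which fixes $P_1$ pointwise and moves every $y_h$ into $P_1\oplus\dots\oplus P_n$.

Realise this isometry by a homeomorphism of $\#^{n+k}(S^2\times S^2)$ which is the identity on a ball \cite[Theorem~10.1]{FQ}, and extend it by the identity over $X'$. The image of $F$ still represents $x\oplus0$. Every component of its preimage is a translate of the image of $F_1$, so it is orthogonal.
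\end{proof}

\begin{lemma}\label{lem:list}
For each finite group $\pi$ there are closed $4$-manifolds $X^1,\dots,X^m$ and a constant $b_0$ with the following property. If $X$ has fundamental group $\pi$ and $\min\{b^+(X),b^-(X)\}\geq b_0+n$ with $n\geq1$, then $X\cong X^i\#Z\#^n(S^2\times S^2)$ for some $i$ and some closed simply-connected spin manifold $Z$.
\end{lemma}

\begin{proof}
By Kreck \cite{Kreck}, closed $4$-manifolds which have the same normal $1$-type and are bordant over it are stably homeomorphic. There are finitely many normal $1$-types with fundamental group $\pi$. By the Atiyah--Hirzebruch spectral sequence, each of their bordism groups is finitely generated of rank one, and so the $E_8$-manifold generates a subgroup of finite index. Hence there is a finite list $X^1,\dots,X^m$ such that every $X$ is stably homeomorphic to some $X^i\#Z'$, with $Z'$ a definite connected sum of $E_8$-manifolds.

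Put $b_0=\max_ib_2(X^i)$. Then $X$ has the same Euler characteristic as $X^i\#Z'\#^{n'}(S^2\times S^2)$ for some $n'\geq n$. By Hambleton--Kreck \cite[Theorem~B]{HK}, stably homeomorphic closed oriented $4$-manifolds with finite fundamental group and equal Euler characteristic are homeomorphic if one of them has an $S^2\times S^2$ summand. Take $Z=Z'\#^{n'-n}(S^2\times S^2)$.
\end{proof}

We turn to the lower bound. Estimating the nullity by homology modulo $p$ is a standard device \cite{Gil}. The additional point here is that $s(x)$ need not be an integer.

\begin{lemma}\label{lem:lower}
Let $F\subset X$ be any surface of genus $g$ representing a non-torsion class $x$. If $d$ is a prime power, then $g>s(x)-1$. If $d$ is even, then $g\geq s(x)$.
\end{lemma}

\begin{proof}
Suppose that $\omega=e^{2\pi ij/d}\neq1$ has order a power of $p$. By \eqref{eq:pair}, $H_1(\wt W;\F_p)$ is dual to
\[
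\mathcal C:=\Bigl\{c\in\F_p^r\Bigm|\sum_ic_i[F_i]=0\in H_2(\wt X;\F_p)\Bigr\}.
\]
The twisted chain complex of a finite complex homotopy equivalent to $\wt W$ is defined over $\Z[\omega]$. Modulo $1-\omega$, it reduces to the untwisted complex over $\F_p$. Reduction cannot raise the rank of the second boundary map, so it cannot lower $\dim H_1-\dim H_0$. Therefore
\[
\eta_j<\dim\mathcal C\leq r\leq|\pi|.
\]
Together with \eqref{eq:nullity}, this proves the first assertion.

Now let $d$ be even, and take $j=d/2$ and $p=2$. It suffices to prove that $g\geq s'$, where $s'=\frac12(|\sigma_{d/2}|-b_2(X))$. Let $\ell\in\{1,2,4\}$ be the order of $x\cdot x$ in $\Z/4$, so that $s'\in\frac1\ell\Z$. We claim that $\dim\mathcal C\leq|\pi|/\ell$. Granting this, \eqref{eq:nullity} gives $g>s'-1/\ell$, and hence $g\geq s'$.

To prove the claim, put $m=|\pi|/r$. Each component satisfies $F_i\cdot F_i=F_i\cdot\wt F=m\,x\cdot x$, and this number is divisible by $d$, so it is even. If it is divisible by $4$, then $\ell$ divides $m$, and $\dim\mathcal C\leq r\leq|\pi|/\ell$.

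Otherwise $F_i\cdot F_i\equiv2\pmod4$, and $\ell$ divides $2m$. For $c,c'\in\mathcal C$, integral lifts of $\sum c_i[F_i]$ and $\sum c_i'[F_i]$ are both divisible by $2$, so their intersection number is divisible by $4$. This says that $\sum c_ic_i'=0$ in $\F_2$. Thus $\mathcal C$ is self-orthogonal, and $\dim\mathcal C\leq r/2\leq|\pi|/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take the manifolds $X^i$ and the constant $b_0$ of Lemma~\ref{lem:list}. These manifolds have only finitely many torsion classes. By Proposition~\ref{prop:stable}, we can choose $n\geq\max\{|\pi|,2\}$ so that each torsion class $y$ of each $X^i$ is represented in $X^i\#^n(S^2\times S^2)$ by a surface of genus $\gamma(y)$. Put $b(\pi)=b_0+n$.

Every simple surface representing $x$ has genus at least $\max\{\gamma(x),\lceil s(x)\rceil\}$. This genus is attained under (a) by Theorem~\ref{thm:main}, and under (b) by Lemma~\ref{lem:list} and Proposition~\ref{prop:summands}.

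An arbitrary surface representing $x$ has genus at least $\gamma(x)$. If $d=1$, then $s(x)\leq0$. If $d^2$ divides $x\cdot x$, then $s(x)$ is an integer. So the statements about $g_X(x)$ follow from Lemma~\ref{lem:lower}.

Finally, assume (b), and write $X\cong X^i\#Z\#^n(S^2\times S^2)$. A torsion class $y$ of $X$ lies in $H_2(X^i)$. Connected sum with a simply-connected spin manifold changes neither $\wh\pi$ nor the marking of a surface in $X^i$, so $\gamma(y)$ is the same in $X$ as in $X^i$. By the choice of $n$, we conclude that $g_X(y)=\gamma(y)$.
\end{proof}

\end{document}
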